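# Dynamical Symmetry and Exact Band Structure of Scarf Hamiltonians in Any Dimension

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We find the complete Bloch spectrum of non-separable $n$-dimensional extensions of the Scarf and generalized Scarf Hamiltonians, for every $n$. The potentials are of Sutherland type $A_{n-1}$ and $BC_n$, with matching conditions under which the singular walls transmit. All energy bands follow from the roots of one explicit polynomial of degree $n$. The Hamiltonians are limits of periodic tight-binding models with a dynamical symmetry, which we also solve exactly. The relation between bands and non-unitary representations of $su(1,1)$ persists in every dimension, and is forced by the positivity of transition probabilities.

PACS numbers: 03.65.Fd, 02.30.Ik, 71.20.-b

keywords: dynamical symmetry, periodic potentials, band structure, root systems, complementary series.

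## I. Introduction

A Hamiltonian has a dynamical symmetry when its spectrum can be read from the representations of an algebra. Li and Kusnezov [1] brought energy bands within this scheme. From $so(2,1)$ and $so(2,2)$ they recovered the bands of the Scarf potential [2] and of $g_1/\sin^2x+g_2/\cos^2x$, the latter for $-1/4<g_1,g_2\le0$. They observed that the bands belong to non-unitary representations, and they proposed the construction of higher dimensional examples.

In one dimension the dispersion relation is known for all $-1/4<g_1,g_2<3/4$ [3], and recent work treats the Bloch states and the Rosen–Morse lattice [4]. Less is known in higher dimensions. The natural potentials are those of Sutherland and of Olshanetsky and Perelomov [5], but they are usually solved with impenetrable walls, which give no bands. At integer exponents there are explicit Bloch solutions [6], with poles that are not square integrable. Transmitting walls have been studied for the three-body Calogero model, by separation of variables [7]. Some non-separable periodic potentials in the plane are partially solvable [8], and periodic $\delta$-function walls lead to transcendental Bethe equations [9].

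In this article we give self-adjoint periodic Hamiltonians with the $A_{n-1}$ and $BC_n$ potentials and determine every band at every Bloch vector. For $n=1$ the result is the dispersion relation of Refs. [1–3], over the full range of couplings. We first solve a tight-binding model with $N^n$ sites per cell. Its band labels turn out not to depend on $N$, and we then prove convergence as $N\to\infty$.

The algebra we use is built from the difference operators of Ruijsenaars, Macdonald, Koornwinder and van Diejen [10–12], taken at a root of unity. In one variable, Spiridonov and Zhedanov [13] obtained solvable periodic Jacobi matrices in this way. Van Diejen and Vinet [14] solved a truncation of the type $A$ operators to a finite lattice. The type $A$ case of the operator identity (19) below is due to Koroteev, following related work on roots of unity [15]; we give a proof that covers both types. The classical system which appears in the type $A$ dispersion relation, and the bounds on its action variables, were found by Ruijsenaars [16].

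## II. Scarf Potentials in $n$ Dimensions

### A. Hamiltonian and matching conditions

The potential is specified by a set of affine functions $\beta$ on $\mathbb R^n$, each with a real exponent $\nu_\beta$:

- Type $A$ ($n\ge2$): $x_a-x_b$ for $a<b$, with exponent $\nu$.
- Type $BC$ ($n\ge1$): $x_a\pm x_b$ for $a<b$, $x_a$, and $x_a+\pi/2$, with exponents $\nu$, $\nu_0$ and $\nu_1$ respectively.

Writing $\beta'$ for the linear part of $\beta$, we take

$$
H=-\nabla^2+\sum_\beta|\beta'|^2\,\frac{\nu_\beta(\nu_\beta-1)}{\sin^2\beta(x)} .\tag{1}
$$

The walls are the hyperplanes $\beta(x)\in\pi\mathbb Z$. For nonzero exponents, with $n\ge3$ in type $A$ or $n\ge2$ in type $BC$, some walls meet obliquely, so no Cartesian frame separates (1). Between the walls, $\prod_\beta|\sin\beta|^{\nu_\beta}$ is a solution with energy $|\rho|^2$ [5], where

$$
\rho_a=(n+1-2a)\nu\quad(A),\qquad \rho_a=\nu_0+\nu_1+2(n-a)\nu\quad(BC).\tag{2}
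$$

The matching conditions depend on a vector $\xi\in\mathbb R^n$, which we require to satisfy

$$
\operatorname{dist}(\beta'(\xi),\mathbb Z)>|\nu_\beta|\qquad\text{for all }\beta .\tag{3}
$$

Order the $\xi_a$ on $\mathbb R/\mathbb Z$ in type $A$, or reduce them to $[0,1/2]$ and order them in type $BC$. One sees that such vectors exist exactly when

$$
n|\nu|<1\quad(A),\qquad \bar\nu+(n-1)|\nu|<\tfrac12\quad(BC),\tag{4}
$$

with $\bar\nu=\max(|\nu_0|,|\nu_1|)$. For $n=1$ this is the range $-1/4<g_1,g_2<3/4$. Define the weight

$$
w(x)=\prod_\beta|\sin\beta(x)|^{2\nu_\beta}\,r_\beta^{\lfloor\beta(x)/\pi\rfloor},\qquad
r_\beta=\frac{\sin\pi(\beta'(\xi)+\nu_\beta)}{\sin\pi(\beta'(\xi)-\nu_\beta)}>0 .\tag{5}
$$

Both $w$ and $1/w$ are locally integrable (Appendix B). Let $H^1(w)$ consist of the functions which lie in $L^2(w\,dx)$ together with their distributional gradients. We define $H$ on $L^2(\mathbb R^n)$ by the closed form

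$$
\langle\psi,H\psi\rangle=\int\big(|\nabla\phi|^2+|\rho|^2|\phi|^2\big)\,w\,dx,\qquad \psi=\sqrt w\,\phi,\quad\phi\in H^1(w).\tag{6}
$$

This operator is self-adjoint, and it acts as (1) away from the walls.

Equation (6) is the weak form of the continuity of $\phi$ and of the flux $w\,\partial_\perp\phi$. For the behavior $a_\pm|t|^{\nu_\beta}+b_\pm|t|^{1-\nu_\beta}$ on the two sides of a wall $t=0$, these conditions read

$$
a_+=r_\beta^{1/2}a_-,\qquad b_+=-r_\beta^{-1/2}b_- .\tag{7}
$$

They are local and independent of the energy. The case $r_\beta=1$ is the matching of Refs. [1–3].

We have $w(x+\pi e_a)=R_aw(x)$, where $e_a$ is a unit coordinate vector and $R_a=\prod_\beta r_\beta^{\beta'(e_a)}$. Hence $H$ commutes with the translations $\pi\mathbb Z^n$. It is the direct integral of operators $H(k)$, defined by (6) on one cell with $\psi(x+\pi e_a)=e^{i\pi k_a}\psi(x)$. In terms of $\phi$ this condition is

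$$
\phi(x+\pi e_a)=Z_a\phi(x),\qquad Z_a=R_a^{-1/2}e^{i\pi k_a}.\tag{8}
$$

### B. Dynamical algebra

Let $W$ be the group of permutations of $y_1,\dots,y_n$, extended in type $BC$ by the inversions $y_a\to1/y_a$. Let $\mathcal P$ be the algebra of $W$-invariant Laurent polynomials in $y$. Denote by $T_a$ the shift $x_a\to x_a+\eta$, and put $q=e^{2i\eta}$ and

$$
v(t)=\frac{\sin(t+\gamma)}{\sin t},\qquad
u(t)=\frac{\sin(t+\gamma_0)}{\sin t}\,\frac{\cos(t+\gamma_1)}{\cos t}\,\frac{\sin(t+\eta/2+\gamma_2)}{\sin(t+\eta/2)} .
$$

There is an algebra homomorphism $f\mapsto D_f$ from $\mathcal P$ to difference operators [10,11]. In type $A$ its values on the elementary symmetric polynomials $f_p$ are

$$
D_{f_p}=\sum_{|J|=p}\ \prod_{a\in J,\,b\notin J}v(x_a-x_b)\prod_{a\in J}T_a ,\tag{9}
$$

and we set $\tau_a=e^{i(n+1-2a)\gamma}$.

In type $BC$ we set $\tau_a=e^{i(\gamma_0+\gamma_1+\gamma_2+2(n-a)\gamma)}$ and define generators $f_p$ by

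$$
\prod_{a=1}^n(\zeta-y_a-y_a^{-1})=\sum_{p=0}^n(-1)^pf_p(y)\prod_{a>p}(\zeta-\tau_a-\tau_a^{-1}).
$$

Then

$$
D_{f_p}=\sum_{J,L,\epsilon}(-1)^{|L|}\,V^-_{L,J^c}\,V^+_{J,\{1,\dots,n\}}\prod_{a\in J}T_a^{\epsilon_a}.\tag{10}
$$

The sum is over disjoint index sets with $|J|+|L|=p$ and over signs $\epsilon_a$, $a\in J\cup L$. With $t_a=\epsilon_ax_a$,

$$
V^\pm_{J,K}=\prod_{a\in J}u(t_a)\prod_{\substack{a,b\in J\\a<b}}v(t_a+t_b)\,v\big(\pm(t_a+t_b+\eta)\big)\prod_{\substack{a\in J\\b\in K\setminus J}}v(t_a+x_b)\,v(t_a-x_b).
$$

In both types the element $h=\sum_a(y_a+y_a^{-1})$ gives a nearest-neighbor operator,

$$
D_h=\sum_{e\in\mathcal E}A_e(x)(T^e-1)+h(\tau),\qquad \mathcal E=\{\pm e_1,\dots,\pm e_n\}.\tag{11}
$$

The dynamical algebra is generated by the $D_f$ and by $X=\sum_a2\cos2x_a$. The $D_f$ play the part of the Cartan generators, and $X$ supplies the ladder operators. For $n=1$ this is a realization of Zhedanov's Askey–Wilson algebra [17]. The standard properties that we need are collected in Appendix A.

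### C. Dispersion relation

At $\eta=0$ we regard the $T_a$ as commuting variables. Let $C_f(x,T)$ be the function obtained from $D_f$ at

$$
\eta=0,\qquad\gamma=\pi\nu,\qquad(\gamma_0,\gamma_1,\gamma_2)=(\pi\nu_0,\,0,\,\pi\nu_1).
$$

The map $f\mapsto C_f(\pi\xi,Z)$ is a character of $\mathcal P$, and every character is evaluation on a $W$-orbit. We can therefore define $m=m(k)$, up to $W$ and shifts in $2\mathbb Z^n$, by

$$
f(e^{i\pi m_1},\dots,e^{i\pi m_n})=C_f(\pi\xi,Z)\qquad\text{for all }f\in\mathcal P .\tag{12}
$$

Explicitly, in type $A$,

$$
\prod_a(\zeta-e^{i\pi m_a})=\sum_{J\subset\{1,\dots,n\}}(-1)^{|J|}\zeta^{n-|J|}\prod_{a\in J}e^{i\pi k_a}\prod_{a\in J,\,b\notin J}\left[1-\frac{\sin^2\pi\nu}{\sin^2\pi(\xi_a-\xi_b)}\right]^{1/2},\tag{13}
$$

and in type $BC$,

$$
\prod_a(\zeta-2\cos\pi m_a)=\sum_{p=0}^n(-1)^p\,C_{f_p}(\pi\xi,Z)\prod_{a>p}(\zeta-2\cos\pi\rho_a).\tag{14}
$$

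Our main result is the following. *Suppose that (3) holds. Then $m(k)$ is real for every real $k$, and the complete spectrum of $H(k)$, counted with multiplicity, is*

$$
E_l(k)=\sum_{a=1}^n\big(m_a(k)+2l_a\big)^2,\qquad l\in\mathbb Z^n .\tag{15}
$$

The next section proves this.

## III. Lattice Realization

### A. Tight-binding Hamiltonian

Let $N\ge4$ be even, and take the operators $D_f$ with

$$
\eta=\pi/N,\qquad\gamma=\eta\nu,\qquad(\gamma_0,\gamma_1,\gamma_2)=(\eta\nu_0,\,\eta\nu_1,\,0).
$$

Now $q$ is a primitive $N$-th root of unity, $\tau_a=e^{i\eta\rho_a}$, and

$$
A_e(x)=\prod_\beta\frac{\sin\big(\beta(x)+\beta'(e)\,\eta\nu_\beta\big)}{\sin\beta(x)} .\tag{16}
$$

We restrict $x$ to the lattice $\eta(\xi+\mathbb Z^n)$, on which $\beta(x)\in\eta(\beta'(\xi)+\mathbb Z)$. By (3), the coefficients of every $D_f$ are finite on this lattice, and every factor in (16) is positive.

Put $w_N(x)=\prod_\beta\omega_\beta(\beta(x))$, where the positive functions $\omega_\beta$ obey

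$$
\frac{\omega_\beta(t+\eta)}{\omega_\beta(t)}=\frac{\sin(t+\eta\nu_\beta)}{\sin t}\,\frac{\sin(t+\eta)}{\sin(t+\eta-\eta\nu_\beta)} .\tag{17}
$$

Then $w_N(x)A_e(x)=w_N(x+\eta e)A_{-e}(x+\eta e)$. It follows that $H_N=\eta^{-2}w_N^{1/2}(2n-D_h)w_N^{-1/2}$ is a real symmetric operator, periodic with $N^n$ sites per cell:

$$
\eta^2H_N\psi(x)=-\sum_{e\in\mathcal E}\sqrt{A_e(x)A_{-e}(x+\eta e)}\;\psi(x+\eta e)+\Big[\sum_{e\in\mathcal E}A_e(x)+2n-h(\tau)\Big]\psi(x).\tag{18}
$$

The formula $\prod_{s=0}^{N-1}\sin(t+s\eta)=2^{1-N}\sin Nt$ gives $\omega_\beta(t+\pi)=r_\beta\,\omega_\beta(t)$. The Bloch condition on $\phi=w_N^{-1/2}\psi$ is therefore (8), with the same $Z$ for every $N$.

### B. Translation through one period

In one dimension the energy is tied to the Bloch vector by the transfer matrix. Here that role is taken by the identity

$$
D_{f^{[N]}}=C_f(Nx,T^N),\qquad f^{[N]}(y)=f(y_1^N,\dots,y_n^N).\tag{19}
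$$

We prove it in four steps. Write $F=D_{f^{[N]}}$, $z_a=e^{2ix_a}$ and $\mathcal E_0=\mathcal E\cup\{0\}$.

*(i) $F$ commutes with $X$.* To a finite sum $\Phi(y',y)=\sum g_1(y')g_0(y)$, with $g_0,g_1\in\mathcal P$, associate the operator $[\Phi]=\sum D_{g_1}XD_{g_0}$. For generic parameters, (A1) and (A2) give

$$
[\Phi]P_\lambda=\sum_{e\in\mathcal E_0}\Phi(q^ey,y)\,B_e(y)\,P_{\lambda+e},\qquad y=\tau q^\lambda .
$$

For $g\in\mathcal P$, the polynomial $\Phi=\prod_{e\in\mathcal E_0}\big(g(y')-g(q^ey)\big)$ is invariant in each argument, and it makes every term of this sum vanish. Thus $[\Phi]=0$, first for generic parameters and then for all of them. With $q^N=1$ and $g=f^{[N]}$ this says that $(\operatorname{ad}F)^{2n+1}X=0$.

The difference operators with coefficients rational in $z$ form a ring without zero divisors. At $q^N=1$ this ring is finite over its center, which contains the $T_a^{\pm N}$ and the rational functions of the $z_a^N$. Inverting the nonzero central elements gives a finite dimensional division algebra in characteristic zero. The minimal polynomial of $F$ is then irreducible, so its roots are simple. Left and right multiplication by $F$ commute, and they are diagonalizable over an extension field. Hence $\operatorname{ad}F$ is diagonalizable, and $[F,X]=0$.

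*(ii) $F$ is central.* Write $F=\sum_\mu c_\mu(x)T^\mu$. By (i), $c_\mu\ne0$ requires $X(x+\eta\mu)\equiv X(x)$, that is, $\mu\in N\mathbb Z^n$. Therefore

$$
0=[F,D_h]=\sum_\mu\sum_{e\in\mathcal E}A_e(x)\,\big[c_\mu(x)-c_\mu(x+\eta e)\big]\,T^{\mu+e}.
$$

The vectors $\mu+e$ are distinct because $N>2$. Each $c_\mu$ is thus invariant under all the shifts, and $F$ is central.

*(iii) Equation (19) holds for $f=h$.* By (ii) and the support property of Appendix A, $D_{h^{[N]}}$ contains only the identity and the shifts $T^{Ne}$, $e\in\mathcal E$. The point $Ne$ lies outside the convex hull of the exponents of $h^N-h^{[N]}$. So $T^{Ne}$ has the same coefficient in $D_{h^{[N]}}$ as in $D_h^N$, namely

$$
\prod_{s=0}^{N-1}A_e(x+s\eta e)=\prod_\beta\frac{\sin\big(N\beta(x)+\beta'(e)\,\pi\nu_\beta\big)}{\sin N\beta(x)} .
$$

Since $N$ is even, $N\beta(x)$ may be replaced by $\beta'(Nx)$. The result is the coefficient of $T^{Ne}$ in $C_h(Nx,T^N)$. The remaining coefficients agree as well, because both operators send the function $1$ to $h(\tau^N)$.

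*(iv) Equation (19) holds for all $f$.* Introduce the Poisson bracket

$$
\{cT^\mu,c'T^{\mu'}\}=(c\,\mu\cdot\nabla c'-c'\,\mu'\cdot\nabla c)\,T^{\mu+\mu'} .
$$

Differentiate $[D_g,D_{g'}]=0$ with respect to $\eta$, keeping the $\gamma$'s fixed. If a dot denotes the derivative of the coefficients, we get

$$
[\dot D_g,D_{g'}]+[D_g,\dot D_{g'}]+\{D_g,D_{g'}\}=0 .
$$

At $\eta=0$ this gives $\{C_f,C_h\}=0$. At $\eta=\pi/N$ it gives $\{F,D_{h^{[N]}}\}=0$, by (ii). The substitution $(x,T)\to(Nx,T^N)$ only rescales the bracket. By (iii), the difference $G=F-C_f(Nx,T^N)$ therefore has zero bracket with $D_{h^{[N]}}$.

Expand $G$ in the power series of Appendix A. Its constant term vanishes, since both parts begin with $f(\tau^NT^N)$. If $G\ne0$, take a nonzero term $z^{-\lambda}G_\lambda(T)$ of lowest degree, so that $\lambda\neq0$. The coefficient of $z^{-\lambda}$ in the bracket is then a nonzero multiple of

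$$
G_\lambda(T)\sum_a\lambda_a\big[(\tau_aT_a)^N-(\tau_aT_a)^{-N}\big].
$$

This does not vanish, which is a contradiction. Equation (19) follows.

### C. Lattice bands

For the moment fix $\xi$, but allow the exponents and the $Z_a\neq0$ to be complex. The lattice functions obeying (8) form a space of dimension $N^n$, on which the $D_f$ act and commute. By (19) and (12), $D_{f^{[N]}}$ acts on it as the scalar $f(e^{i\pi m})$.

On a joint eigenvector, $D_f$ has the value $f(y)$ for some $y$, and $y^N$ must lie in the orbit of $e^{i\pi m}$. Up to $W$, then, $y=e^{i\eta(m+2l)}$ with $l\in(\mathbb Z/N\mathbb Z)^n$. We claim that these possibilities give the spectrum with its multiplicities:

$$
\det(E-D_h)=\prod_{l\bmod N}(E-\varepsilon_l),\qquad\varepsilon_l=\sum_a2\cos\eta(m_a+2l_a).\tag{20}
$$

At zero exponents the eigenvectors are plane waves, and for generic $Z$ the $N^n$ eigenvalues are distinct. They remain distinct for nearby exponents and $Z$. Each is one of the $N^n$ numbers $\varepsilon_l$, so (20) holds on an open set. The coefficients on its right side are $W$-invariant Laurent polynomials in $e^{i\pi m}$. By (12) they are analytic in the exponents and in $Z$, as are the coefficients on the left. Hence (20) holds everywhere.

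Now assume (3) and let $k$ be real. The Bloch matrix $H_N(k)$ is Hermitian, so every

$$
\varepsilon_l=\sum_a\big(e^{i\eta m_a}q^{l_a}+e^{-i\eta m_a}q^{-l_a}\big)
$$

is real. The $2n$ functions $l\mapsto q^{\pm l_a}$ are linearly independent. Comparing $\varepsilon_l$ with its complex conjugate gives $|e^{i\eta m_a}|=1$, so $m$ is real. *The $N^n$ bands of the Hamiltonian (18) are therefore*

$$
E^{(N)}_l(k)=\frac4{\eta^2}\sum_a\sin^2\frac{\eta\,(m_a(k)+2l_a)}2,\qquad l\in(\mathbb Z/N\mathbb Z)^n,\tag{21}
$$

*with the same $m(k)$ for every $N$.*

### D. Continuum limit

Choose the $l_a$ in (21) so that $|m_a+2l_a|\le N$. Then $E_l^{(N)}\ge(4/\pi^2)E_l$, and $E_l^{(N)}\to E_l$ for fixed $l$. So the ordered eigenvalues of $H_N(k)$ tend to the ordered list (15). It remains to show that they also tend to the eigenvalues of $H(k)$.

Subtract $|\rho|^2$ from $H(k)$, and subtract $\eta^{-2}(2n-h(\tau))$, which tends to $|\rho|^2$, from $H_N(k)$. What is left are the forms

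$$
Q[\phi]=\int|\nabla\phi|^2w\,dx,\qquad
Q_N[\phi]=\eta^n\sum_{x,a}w_N(x)A_{e_a}(x)\left|\frac{\phi(x+\eta e_a)-\phi(x)}\eta\right|^2
$$

over one cell, with squared norms $\int|\phi|^2w\,dx$ and $\eta^n\sum|\phi|^2w_N$. Appendix B supplies three facts, valid on bounded regions with constants independent of $N$:

(a) Smooth functions obeying (8) are dense in the domain of $Q$, and this domain is compactly embedded in $L^2(w\,dx)$.

(b) The $A_e$ are bounded above and below by positive constants. On compact sets avoiding the walls, $A_e\to1$ and $w_N/w\to1$ uniformly.

(c) For a lattice cube $\square$ and any vertex $x$ of it, $\eta^nw_N(x)/\int_\square w$ is bounded above and below by positive constants.

Let $\Lambda_p$ and $\Lambda_p^N$ be the $p$-th eigenvalues of $Q$ and $Q_N$. If a smooth function is sampled on the lattice, its discrete norm and form converge to the continuous ones. This follows from (b) away from the walls. By (c), a thin neighborhood of the walls contributes at most a constant times its $w$-measure. The min-max principle and (a) now give $\limsup\Lambda_p^N\le\Lambda_p$.

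For the reverse inequality, let $\phi_N$ be lattice functions with bounded norms and bounded $Q_N$. Let $\tilde\phi_N$ be their multilinear interpolations, which also obey (8). On each cube, $\partial_a\tilde\phi_N$ is a convex combination of the difference quotients on the $2^{n-1}$ edges in direction $a$. By (b) and (c), the $\tilde\phi_N$ are bounded in the domain of $Q$. A subsequence converges to some $\phi$, weakly in that domain and strongly in $L^2(w\,dx)$.

Let $\phi_N^\circ$ be the step function equal on each cube to the value of $\phi_N$ at the lowest vertex. It differs from $\tilde\phi_N$ by $O(\eta)$ in $L^2(w\,dx)$. The squared discrete norm is $\int|\phi^\circ_N|^2\chi_Nw\,dx$, where $\chi_N$ is the ratio in (c). This ratio is bounded and tends to $1$ almost everywhere. Norms and inner products therefore pass to the limit.

In the convex combination above, each edge has mean coefficient $2^{1-n}$ over the cube, and each edge belongs to $2^{n-1}$ cubes. Jensen's inequality and (b) give

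$$
\int_K|\nabla\tilde\phi_N|^2w\,dx\le(1+o(1))\,Q_N[\phi_N]
$$

for any compact part $K$ of the cell which avoids the walls. By weak lower semicontinuity, and then by enlarging $K$, we obtain $Q[\phi]\le\liminf Q_N[\phi_N]$.

Apply this to the span of the first $p$ eigenvectors of $Q_N$, along a subsequence realizing $\liminf\Lambda_p^N$. The limits span a $p$-dimensional space on which $Q[\phi]\le(\liminf\Lambda_p^N)\|\phi\|^2$. Hence $\Lambda_p^N\to\Lambda_p$, and (15) is proved.

## IV. Bands and Gaps

### A. Nature of the spectrum

In lexicographic order, the leading monomial of $C_{f_p}(\pi\xi,Z)$ is $Z_1\cdots Z_p$, and its coefficient is positive by (3). These $n$ Laurent polynomials are therefore algebraically independent. Neither their Jacobian nor any nonzero polynomial in them vanishes identically.

It follows that there is an open set of $k$, of full measure, on which $m$ is a local analytic coordinate and $e^{i\pi m}$ has trivial stabilizer in $W$. We call such $k$ regular. At regular $k$ every function (15) has nonzero gradient. Thus *the spectrum of $H$ is purely absolutely continuous*, and in particular no band is flat.

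The values of $m$ fill some ball, with center $m^0$ and radius $\delta$. The allowed values of $\sqrt E$ then include the $\delta$-neighborhood of every large $|m^0+2l|$. Suppose $n\ge2$. Fix a large $l_1$, set $l_3=\dots=l_n=0$, and let $l_2$ run from $0$ to $3\sqrt{l_1}$. Then $|m^0+2l|$ increases by more than $2$, in steps of size $O(l_1^{-1/2})$. Hence *for $n\ge2$ the spectrum contains a half-line*. The Scarf chain, in contrast, has infinitely many gaps.

### B. Transitions and the complementary series

Take a regular $k$ for which the levels (21) are simple for every $N$. This excludes only a null set, since different $l$ modulo $N$ give different analytic functions of $m$. The normalized eigenvectors $|l\rangle$ of $H_N(k)$ are orthogonal. They are joint eigenvectors of the $w_N^{1/2}D_fw_N^{-1/2}$, with $y=e^{i\eta(m+2l)}$.

We now compute the matrix elements of $X$. Extend the notation of Sec. III.B to three arguments, so that $[\Phi]=\sum D_{g_2}XD_{g_1}XD_{g_0}$, and choose

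$$
\Phi(y'',y',y)=d(y)\,g(y')\prod_\mu\big(h(y'')-h(q^\mu y)\big).
$$

Here $g\in\mathcal P$, and $\mu$ runs over the nonzero elements of $\mathcal E_0+\mathcal E_0$. The factor $d\in\mathcal P$ is the product of all $W$-images of the denominators of the functions $B_e(y)B_{-e}(q^ey)$. When $[\Phi]$ acts on $P_\lambda$, only the two-step paths returning to $\lambda$ survive. Hence $[\Phi]=D_{\tilde g}$, where $\tilde g\in\mathcal P$ is

$$
\tilde g(y)=d(y)\prod_\mu\big(h(y)-h(q^\mu y)\big)\sum_{e\in\mathcal E_0}g(q^ey)\,B_e(y)B_{-e}(q^ey).
$$

This identity continues to $\eta=\pi/N$. Take its expectation value in $|l\rangle$. The factor $d(y)$ is nonzero by regularity, and the product over $\mu$ is nonzero because the levels are simple. Cancel both, and choose for $g$ a polynomial in $h$ that selects a single level. We find

$$
|\langle l+e|X|l\rangle|^2=B_e(y)\,B_{-e}(q^ey),\qquad e\in\mathcal E_0,\tag{22}
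$$

and all other matrix elements vanish.

The left side of (22) is nonnegative. Put $e=e_a$ and $M=m+2l$, insert (A3), and let $N\to\infty$. In type $BC$ this gives

$$
\Gamma_0(M_a)\prod_{b\ne a}\Gamma_1\!\Big(\frac{M_a-M_b}2\Big)\,\Gamma_1\!\Big(\frac{M_a+M_b}2\Big)\ge0\qquad\text{for all }l\in\mathbb Z^n,\tag{23}
$$

where, with $j=-\nu$,

$$
\Gamma_1(\mu)=\frac{(\mu+\nu)(\mu+1-\nu)}{\mu(\mu+1)}=\frac{\mu(\mu+1)-j(j+1)}{\mu(\mu+1)},\tag{24}
$$

$$
\Gamma_0(s-1)=\frac{[s^2-(1-\nu_0-\nu_1)^2]\,[s^2-(\nu_0-\nu_1)^2]}{s^2(s^2-1)} .
$$

In type $A$ only the factors containing $M_a-M_b$ are present.

Every factor tends to $1$ at infinity. We can send $l$ to infinity with any one argument fixed and all the others diverging. Each factor in (23) is therefore nonnegative by itself.

For $\Gamma_1$, use the three representatives of $\mu$ modulo $1$ that lie in $(-2,1)$. For $\Gamma_0$, use the two representatives of $s$ modulo $2$ with $|s|<2$. The signs of the numerators give

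$$
\operatorname{dist}\Big(\frac{m_a\pm m_b}2,\mathbb Z\Big)\ge|\nu|\quad(a\ne b),\qquad
|\nu_0+\nu_1|\le\operatorname{dist}(m_a,2\mathbb Z)\le1-|\nu_0-\nu_1| .\tag{25}
$$

In type $A$ only the first condition, with the minus sign, applies. By continuity (25) holds for every real $k$.

Now let $-1/2<j<0$, the range of the complementary series, and let $\mu_0$ be the fractional part of $(m_a\pm m_b)/2$. The first condition reads $-j\le\mu_0\le1+j$. The interior of this interval is the non-unitary range found in Ref. [1], and its end points are the discrete series. The rule of Ref. [1] thus constrains every pair of labels in every dimension.

Equation (24) also shows why. Its numerator is the squared norm of $I_+|j,\mu\rangle$ in $su(1,1)$. Its denominator is negative on exactly one step of the ladder, $-1<\mu<0$. The transition probability can be positive on that step only if the $su(1,1)$ norm is negative.

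### C. Limiting cases

*(i) The generalized Scarf chain.* Take type $BC$ with $n=1$ and $\xi=1/2$. Both $r_\beta$ equal $1$, and (14) becomes

$$
\cos\pi m=\cos\pi\nu_0\cos\pi\nu_1\cos\pi k-\sin\pi\nu_0\sin\pi\nu_1 .\tag{26}
$$

This is the $so(2,2)$ dispersion relation of Ref. [1], whose labels $m+c$ and $2j+1$ are our $\frac12-\nu_0$ and $\frac12-\nu_1$. Setting $\nu_1=0$ gives Scarf's relation.

*(ii) A triangular crystal.* In type $A$ the center of mass moves freely. By (13), adding $t$ to every $k_a$ adds $t$ to every $m_a$. Comparing the dependence of the levels on $t$ identifies the total momentum as $\sum_a(m_a+2l_a)$. The bands of the relative motion are therefore given by (15) with $\sum k_a=0$ and $\sum(m_a+2l_a)=0$.

Take $n=3$, $0<|\nu|<1/3$ and $\xi=(\frac13,0,-\frac13)$. The walls cut the relative plane into equilateral triangles. The piecewise constant factor in (5) takes the values $1$ and $1/r$ on the two orientations of triangle, with $r=\sin\pi(\frac13+\nu)/\sin\pi(\frac13-\nu)$. The crystal is invariant under the point group $C_{3v}$. The $e^{i\pi m_a}$ are the roots of

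$$
\zeta^3-cS\zeta^2+c\bar S\zeta-1=0,\qquad S=\sum_{a=1}^3e^{i\pi k_a},\qquad c=1-\tfrac43\sin^2\pi\nu .\tag{27}
$$

At $k=0$ we have $m=(2\nu,0,-2\nu)$. Expanding about this point gives the bottom of the lowest band:

$$
E=8\nu^2+\frac{|k|^2}{2M^*}+O(|k|^3),\qquad\frac1{2M^*}=\frac{2\pi\nu c}{\sin2\pi\nu}.\tag{28}
$$

The effective mass can be checked independently. The quantity $\langle w\rangle/2M^*$, where the brackets denote a cell average, is the effective conductivity of a planar medium with local conductivity $w$. The change $\nu\to-\nu$ inverts $w$. Keller–Dykhne duality [18] then requires $4M^*(\nu)M^*(-\nu)=\langle w\rangle\langle1/w\rangle$. Dyson's circular integral gives

$$
\langle w\rangle\langle1/w\rangle=\frac{(1+r)^2}{4r}\,\frac{\Gamma(1+3\nu)\Gamma(1-3\nu)}{\Gamma(1+\nu)^3\,\Gamma(1-\nu)^3}=\Big(\frac{\sin2\pi\nu}{2\pi\nu c}\Big)^2,
$$

in agreement with (28).

## V. Conclusions

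The Scarf and generalized Scarf chains are the lowest members of two families of exactly solvable crystals, which exist in every dimension. The energy is a sum of squares of labels, as it is for $H=I_3^2$ in $su(1,1)$, and the labels are fixed by the polynomials (13) and (14). The same labels solve tight-binding models with arbitrarily large cells and determine their interband transitions. The non-unitary representations observed in Ref. [1] are required by the positivity of these transition probabilities.

In the non-separable cases our matching conditions have $r_\beta\ne1$ on some walls. We make no claim about the problem with $r_\beta=1$ on all of them. It remains open whether the continuum Hamiltonians can be realized directly in $u(n,m)$ or $so(n,m)$, as suggested in Ref. [1]. The exceptional root systems would also be worth examining.

## Appendix A: Macdonald and Koornwinder Polynomials

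We use the following results of Refs. [10–12]. For generic parameters, the $W$-invariant Laurent polynomials in $z_a=e^{2ix_a}$ have a basis $P_\lambda$. It is labeled by integer vectors $\lambda_1\ge\dots\ge\lambda_n$, with $\lambda_n\ge0$ in type $BC$. The polynomial $P_\lambda$ is a multiple of $z^\lambda$ plus terms lower in the dominance order, $P_0=1$, and

$$
D_fP_\lambda=f(\tau q^\lambda)\,P_\lambda .\tag{A1}
$$

In the normalization used for duality, the Pieri formula is

$$
XP_\lambda=\sum_{e\in\mathcal E_0}B_e(\tau q^\lambda)\,P_{\lambda+e}.\tag{A2}
$$

The coefficient vanishes when $\lambda+e$ is not an allowed label. The $B_e(y)$ are rational, they are permuted by $W$ in the same way as the $e$, and their sum over $\mathcal E_0$ is independent of $y$.

For $\gamma=\eta\nu$, $(\gamma_0,\gamma_1,\gamma_2)=(\eta\nu_0,\eta\nu_1,0)$ and $y=e^{i\eta M}$, the coefficients in type $BC$ are

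$$
B_{\pm e_a}=\frac{\sin\eta(\pm M_a+\nu_0+\nu_1)\,\sin\eta(\pm M_a+1+\nu_0-\nu_1)}{\sin\eta(\pm M_a)\,\sin\eta(\pm M_a+1)}
\prod_{b\ne a}v\Big(\pm\eta\,\frac{M_a-M_b}2\Big)\,v\Big(\pm\eta\,\frac{M_a+M_b}2\Big).\tag{A3}
$$

In type $A$ only the factors with $M_a-M_b$ occur. Van Diejen [11] proved the $BC$ formula under a restriction on the parameters, which Sahi [12] removed.

The text uses three consequences.

*Continuation.* For generic $\eta$ and $x$, the points $zq^\mu$ lie in distinct $W$-orbits. A difference operator that annihilates all the $P_\lambda$ is therefore zero. At generic $x$ the coefficients of the $D_f$ are analytic in the parameters. Operator identities obtained from (A1) and (A2) thus extend to roots of unity and to $\eta=0$.

*Support.* The shifts in $D_f$ lie in the convex hull of the exponents of $f$. For the generators this is visible in (9) and (10). It follows in general because, by induction on the dominance order, an orbit sum is a combination of products of generators whose exponents lie in its convex hull.

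*Expansion.* The coefficients of $D_f$ are power series in $z_2/z_1,\dots,z_n/z_{n-1}$, and also in $1/z_n$ in type $BC$. Comparing leading terms in (A1) shows that the constant term of $D_f$ is $f(\tau_1T_1,\dots,\tau_nT_n)$.

## Appendix B: Estimates for the Weights

We prove facts (a)–(c) of Sec. III.D. By (3), there is a $c_0>0$ such that $\beta(x)$ and $\beta(x)\pm\eta\nu_\beta$ stay at least $c_0\eta$ from $\pi\mathbb Z$ at every lattice site. The statements about $A_e$ follow from (16).

Let $t$ and $t+\eta$ be consecutive values of $\beta(x)$ in $(0,\pi)$. Since $(\log\sin t)''=-1/\sin^2t$, the logarithm of (17) equals

$$
2\nu_\beta\log\frac{\sin(t+\eta)}{\sin t}+O\Big(\frac{\eta^2}{\sin^2t}\Big).
$$

Normalize $\omega_\beta$ to $1$ at a value nearest $\pi/2$. Summing, and using $\omega_\beta(t+\pi)=r_\beta\omega_\beta(t)$, we get

$$
\omega_\beta(t)=|\sin t|^{2\nu_\beta}\,r_\beta^{\lfloor t/\pi\rfloor}\exp O\big(\eta/|\sin t|\big).\tag{B1}
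$$

This proves (b). It also shows that $w_N/w$ is bounded above and below on the lattice.

On bounded regions $w$ is comparable to $w_0=\prod_\beta|\sin\beta|^{2\nu_\beta}$. Collect the factors having the same linear part $\alpha$, and write

$$
w_0=\prod_\alpha g_\alpha(\alpha(x))^{s_\alpha}.
$$

Here $s_\alpha=2|\nu|$ for $\alpha=x_a\pm x_b$, and $s_\alpha=2\bar\nu$ for $\alpha=x_a$. Each $g_\alpha(t)$ has the form $|\sin t|^b|\cos t|^{b'}$ with $|b|,|b'|\le1$.

Every nonempty set $\Sigma$ of these linear forms satisfies

$$
\sum_{\alpha\in\Sigma}s_\alpha<\operatorname{rank}\Sigma .\tag{B2}
$$

It is enough to check this for a set that connects $p$ indices, since both sides add over connected components. If its rank is $p-1$, it contains no $x_a$ and at most one form for each pair. The sum is then at most $p(p-1)|\nu|<p-1$, because (4) implies $n|\nu|<1$ in both types when $n\ge2$. If its rank is $p$, we are in type $BC$, and the sum is at most $2p[\bar\nu+(p-1)|\nu|]<p$.

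Choose $\theta<1$ so that $s/\theta$ still satisfies (B2). Edmonds' theorem [19] states that a nonnegative vector obeying all the rank inequalities is a convex combination of indicator vectors of linearly independent sets $I$. Hence

$$
w_0=\prod_Iw_I^{\,t_I},\qquad w_I=\prod_{\alpha\in I}g_\alpha(\alpha(x))^\theta,\qquad t_I\ge0,\quad\sum_It_I=1 .\tag{B3}
$$

In linear coordinates that include the $\alpha\in I$, the weight $w_I$ is a product of one-variable weights whose zeros and singularities have exponents in $(-1,1)$. Enclosing a cube in a coordinate box of comparable size, we obtain two properties:

1. The product of the averages of $w_I$ and $1/w_I$ over a cube is bounded, uniformly over all cubes. This is Muckenhoupt's condition.
2. On a lattice cube, the average of $w_I^{\pm1}$ is at most a constant times its value at any vertex. This holds because the vertices keep a distance of order $\eta$ from the walls.

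By (B3) and Hölder's inequality, both properties pass to $w_0$. The second, together with the Cauchy–Schwarz inequality and (B1), gives (c).

The first shows that $w$ and $1/w$ are locally integrable. For Muckenhoupt weights, mollification converges in $H^1(w_0)$, and bounded sets of $H^1(w_0)$ are locally precompact in $L^2(w_0\,dx)$ [20]. Mollification preserves the condition (8), so (a) follows.
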